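\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\br}{\mathbf r}
\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}
\begin{document}

\title{Quantized $h/e$ Aharonov-Bohm oscillation\\ in a doubly connected regular ballistic cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the $h/e$ Aharonov-Bohm (AB) oscillation of the nonaveraged conductance of a regular cavity, a cylinder with two reflectionless contacts of generic shape. Neither the diagonal approximation nor any statistical assumption on the trajectories is used. Each family of periodic orbits that is bounded by both contacts acts as a perfect waveguide. Away from the thresholds of these waveguides, the flux changes the conductance only by integer multiples of $2e^2/h$, up to an error smaller than any power of the Fermi wavelength. This gives the exact semiclassical limit of the correlation function $C(\Delta\phi)$ as a finite sum of parabolic arcs. Its harmonics decay as $n^{-2}$, much more slowly than the dwelling time distribution suggests. For small contacts we obtain the variance and the line shape in closed form.
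\end{abstract}
\maketitle

Interference in a ballistic cavity is sensitive to whether the classical motion is chaotic or regular \cite{JBS}. For doubly connected cavities threaded by a flux $\phi$, Kawabata \cite{Kawabata} calculated the correlation function $C(\Delta\phi)$ of the nonaveraged conductance, using the diagonal approximation and a Gaussian law for the winding number. He found exponentially decaying harmonics for chaotic cavities. For regular cavities he found a power law whose exponent is set by the dwelling time distribution $N(t)\sim t^{-\beta}$. The chaotic case is now understood well beyond the diagonal approximation, through random matrix theory \cite{RMT} and through sums over correlated trajectories \cite{Muller,BR}. In particular, Brouwer and Rahav \cite{BR} showed that for $\hbar\to0$ at fixed classical dynamics the fluctuations come from paths that wind many times around a periodic orbit. Less is known about regular cavities. Sums over families of trajectories have been developed for the square \cite{Wirtz,PJ}, where they give nonuniversal fluctuations, but they come without error bounds. The AB effect in a circular billiard has been studied numerically \cite{Ree}. To our knowledge, no asymptotically exact formula for $C(\Delta\phi)$ is available for a regular cavity with localized contacts.

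In this paper we derive such a formula, Eq.~(\ref{eq:C}), for a flat cylinder. It follows from a stronger result, Eq.~(\ref{eq:main}), which gives the flux dependence of the conductance of an individual sample and shows that it is quantized. Two known effects are close relatives. One is the conductance staircase of a reflectionless wire \cite{Glazman}, whose steps can be moved by an axial flux \cite{Bogachek}. The other is the sawtooth that bouncing-ball orbits add to the level count of a closed billiard \cite{Sieber}. Here the waveguides are formed by the classical dynamics. They may wind many times around the cylinder and cross one another.

The cavity is the surface $0\le y\le H$, with hard walls and with $x$ periodic. The flux enters through $u(x+L,y)=e^{2\pi i\alpha}u(x,y)$, where $\alpha=\phi/\phi_0$ and $\phi_0=h/e$. We describe the two reservoirs by self-energies, so that the conductance is \cite{Caroli}
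\begin{equation}
g=\frac{e^2}{\pi\hbar}T,\qquad T=4\Tr(\Gamma_2G\Gamma_1G^\dagger),\qquad G=P^{-1},\qquad P=P_0-i\Gamma .
\label{eq:T}
\end{equation}
Here $P_0=\bp^2-1$, $\bp=-i\nabla/k$, $k$ is the Fermi wave number, and $\Gamma=\Gamma_1+\Gamma_2$. This is the Landauer formula for the unitary operator $1+2i\sqrt\Gamma G\sqrt\Gamma$. Measuring lengths in a fixed unit, we take
\begin{equation}
\Gamma_j=k^{\mu-1}b_j(\br),\qquad 0<\mu<\tfrac14 .
\end{equation}
The absorption length, of order $k^{-\mu}$, is then much longer than the wavelength and much shorter than the cavity. The $b_j\ge0$ are fixed smooth functions that stay smooth when reflected evenly in the walls. The contacts $\Omega_j=\{b_j>0\}$ are nonempty, have disjoint closures, and have finitely many components. We put $b=b_1+b_2$ and $\Omega=\Omega_1\cup\Omega_2$.

Reflection in the walls unfolds the cavity into a torus with periods $L$ and $2H$. On it we keep the functions that are odd under $\mathcal R:y\to-y$. Rays are the straight lines $\br+2t\bp$. A ray is \emph{trapped} if it never enters $\Omega$, although it may touch the boundary. Lines of irrational direction are dense, so a trapped ray is closed. Its period vector is $\bv=(wL,2mH)$ with $w$ and $m$ coprime, its winding number is $w$, and its length is $\ell=|\bv|$. Neighboring turns are $2LH/\ell$ apart, so only finitely many $\bv$ are trapped. For each of them we use a coordinate $z$ along $\bv$ and a coordinate $s$ across it. The trapped rays fill finitely many closed strips in $s$, possibly of zero width.

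We assume the generic situation in which no trapped ray touches both contacts. A strip with one edge touching contact 1 and the other touching contact 2 is called a \emph{corridor}; $\bv$ and $-\bv$ are counted separately. The reflection $\mathcal R$ maps no corridor to itself, because it changes $\bv$ unless $m=0$, and in that case it would exchange the two edges. Each corridor of the cavity therefore has exactly two copies on the torus.

We call a quantity \emph{negligible}, and write $\equiv0$, if it is $O(k^{-N})$ for every $N$, uniformly in $\alpha$. For operators this refers to the trace norm. An \emph{observable} is an operator $q(\br,\bp)$ whose symbol is independent of $\alpha$, periodic in $\br$ and compactly supported in $\bp$, with derivatives of order $j$ that are $O(k^{d+\mu j})$ for some fixed $d$. Its support is the closed set outside which the symbol is negligible. We use the following facts from the semiclassical calculus \cite{Zworski}. Products and adjoints of observables are observables, up to negligible terms, and a product is supported in the intersection of the supports. Off the energy shell $|\bp|=1$, including at large momenta, $P$ can be inverted up to negligible terms by an operator whose symbol is independent of $\alpha$ and which does not enlarge supports.

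An observable is \emph{transient} if its support contains no trapped point of the energy shell. To single out a trapped direction we use the cutoff $X=\chi(p_z)\tilde\chi(p_s)$. The function $\chi$ equals one near $p_z=1$ and vanishes for $|p_z-1|>\epsilon$. The even function $\tilde\chi$ equals one for $|p_s|\le2\sqrt\epsilon$ and vanishes for $|p_s|>3\sqrt\epsilon$. The constant $\epsilon$ is small and independent of $k$.

We begin with the propagator $U(t)=e^{-iktP}$. It has norm at most one for $t\ge0$ and satisfies
\begin{equation}
1=ik\int_0^{t_0}U(t)P\,dt+U(t_0).
\label{eq:time}
\end{equation}
Let $U_0(t)=e^{-iktP_0}$, and let $Q$ be an observable with symbol $q$. By acting on plane waves one finds $U(t)Q\equiv Q_tU_0(t)$ for bounded $t$, where the symbol of $Q_t$ solves
\begin{equation}
(\partial_t+2\bp\cdot\nabla+k^\mu b)\,q_t=\frac ik\nabla^2q_t,\qquad q_0=q .
\end{equation}
Iteration of the right-hand side gives
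\begin{equation}
q_t\sim\exp\Big[-k^\mu\int_0^tb(\br-2t'\bp)\,dt'\Big]\sum_{j\ge0}k^{-j}c_j ,
\label{eq:wkb}
\end{equation}
where $c_j=O(k^{d+2\mu j})$ is built from derivatives of $q$ at $(\br-2t\bp,\bp)$. The series is asymptotic because $\mu<1/2$, and the truncation error is controlled by Duhamel's formula and $\|U\|\le1$. Thus $Q_t$ is supported on the end points of rays that start in the support of $Q$ and do not enter $\Omega$. The same holds for $U^\dagger$ with the rays reversed.

By compactness, a transient observable is the sum of an off-shell part and a part whose rays all enter $\Omega$, in both time directions, within a fixed time $t_0$. For the second part $U(t_0)Q\equiv QU(t_0)\equiv0$. Three properties of $G$ follow.

(i) \emph{The norm of $G$ is $O(k^4)$.} By Eq.~(\ref{eq:time}), a transient $Q$ with $d=0$ obeys $\|Qu\|\lesssim k\|Pu\|+k^{-N}\|u\|$. It remains to bound $f=\zeta(s)Xu$ for each trapped direction, where $\zeta$ equals one near the strips and vanishes on an interval. Since $f$ has compact support in $s$, integration by parts gives
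\begin{equation}
k^2\,\mathrm{Re}\langle P_0f,(2s\partial_s+1)f\rangle=2\|\partial_sf\|^2 ,
\end{equation}
and hence $\|f\|\lesssim k^2\|P_0f\|$. Now $P_0f=\zeta X(P+i\Gamma)u+[P_0,\zeta]Xu$, and $[P_0,\zeta]X$ is transient and of order $1/k$. Moreover $\langle u,\Gamma u\rangle=-\mathrm{Im}\langle u,Pu\rangle$, so that
\begin{equation}
\|\Gamma u\|^2\le\|\Gamma\|\,\|Pu\|\,\|u\| .
\label{eq:diss}
\end{equation}
Together these give $\|u\|\lesssim k^2\|Pu\|+k^2(\|Pu\|\,\|u\|)^{1/2}$, which proves the claim. This reduction to one dimension follows an idea of Ref.~\cite{BZ}. In particular, multiplication by $G$ keeps negligible terms negligible.

(ii) \emph{Let $Q$ and $Q'$ have disjoint supports. If every on-shell ray followed backward from the support of $Q$ enters $\Omega$ before it meets the support of $Q'$, then $QGQ'\equiv0$.} To see this, split $Q$ into small pieces. For an off-shell piece use the approximate inverse of $P$. For any other piece, Eq.~(\ref{eq:time}) gives $QG\equiv ik\int_0^{t_0}QU(t)\,dt$, with $t_0$ a time at which its backward rays have entered $\Omega$ but have not met the support of $Q'$. The integrand annihilates $Q'$ by Eq.~(\ref{eq:wkb}).

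(iii) \emph{If $Q$ is transient and $Q'$ is any observable, then $\Tr(QG)$, $\Tr(Q'GQG^\dagger)$ and $\Tr(Q'G^\dagger QG)$ are independent of the flux, up to negligible terms.} Consider the second trace; the others are treated in the same way. For the on-shell part of $Q$,
\begin{equation}
Q'GQG^\dagger\equiv k^2\int_0^{t_0}\!\!\int_0^{t_0}Q'U(t)QU(t')^\dagger\,dt\,dt' .
\end{equation}
The integrand has the form $FU_0(\tau)$ with $\tau=t-t'$. Here $F$ is an observable supported on rays that come from the support of $Q$ and avoid $\Omega$ for the time $\max(t,t')\ge|\tau|$. The off-shell part of $Q$ gives the same form with $\tau=0$. By the method of images,
\begin{equation}
\Tr FU_0(\tau)=\frac{k^2}{8\pi^2}\sum_{w,m,\pm}\pm\, e^{2\pi iw\alpha}\int d\br\,d\bp\;F(\br,\bp)\,
e^{ik[\bp\cdot(\br-\br^\pm_{wm})-\tau(\bp^2-1)]},
\end{equation}
where $\br^\pm_{wm}=(x+wL,\pm y+2mH)$, $w$ and $m$ run over all integers, and $\br$ runs over one smoothly cut off cell. Terms with $w=0$ do not contain the flux. For $w\ne0$, a stationary phase requires $2\tau\bp=-(wL,2mH)$ for the upper sign, and $2\tau\bp=-(wL,0)$ for the lower sign. In either case the ray closes after the time $|\tau|>0$. On the support of $F$ such a ray would never enter $\Omega$, contrary to the choice of $Q$. So there is no stationary point, and integration by parts shows that these terms sum to a negligible quantity.

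Next we move the operators $\Gamma_j$ in Eq.~(\ref{eq:T}) into the corridors. This is a phase space version of the usual passage to a current--current formula \cite{BS}. Since $b_1$ and $b_2$ have disjoint supports, off-shell momenta do not contribute to $T$. We may therefore replace the two explicit factors $\Gamma_j$ by the observables $\hat\Gamma_j=Y\Gamma_jY$, where the cutoff $Y(|\bp|)$ equals one for $|\bp|\le2$.

For each trapped direction choose smooth real functions $\theta_1(s)$ and $\theta_2(s)$ as follows. Near a trapped ray that touches contact $j$, the function $\theta_j$ equals one and the other vanishes. Both are constant near every strip that is not a corridor. Across a corridor, going from contact 1 to contact 2, $\theta_1$ first falls to zero and $\theta_2$ afterwards rises to one, both in the interior. We make these choices symmetric under $\mathcal R$. Define
\begin{equation}
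\Theta_j=\sum_{\bv}X\theta_jX,\qquad J_j=\sum_{\rm corridors}X\mathcal J_jX,
\end{equation}
where $\mathcal J_1=-i[P_0,\theta_1]$ and $\mathcal J_2=i[P_0,\theta_2]$, restricted to the corridor, are its current operators. Then
\begin{align}
2\hat\Gamma_1&=\Gamma\Theta_1+\Theta_1\Gamma+i[P_0,\Theta_1]+J_1+Q_1=i(P\Theta_1-\Theta_1P^\dagger)+J_1+Q_1,\nonumber\\
2\hat\Gamma_2&=\Gamma\Theta_2+\Theta_2\Gamma-i[P_0,\Theta_2]+J_2+Q_2=-i(P^\dagger\Theta_2-\Theta_2P)+J_2+Q_2 ,
\label{eq:split}
\end{align}
which defines $Q_1$ and $Q_2$. They are transient, because near every trapped point $X=Y=1$, $\Gamma\theta_j=\Gamma_j$, and the commutator cancels $J_j$.

Insert the first line of Eq.~(\ref{eq:split}) into Eq.~(\ref{eq:T}). Its first term gives $2i\Tr[\hat\Gamma_2(\Theta_1G^\dagger-G\Theta_1)]$. This is flux independent by (iii), since $\hat\Gamma_2\Theta_1$ is transient, and so is the term with $Q_1$. Then insert the second line and use that $J_1\Theta_2$ is transient. We obtain
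\begin{equation}
T\simeq\Tr(J_2GJ_1G^\dagger),
\label{eq:JJ}
\end{equation}
where $\simeq$ means equality up to flux-independent and negligible terms.

We now determine $G$ inside one corridor on the torus. Let $s$ increase from contact 1 to contact 2. Take closed intervals $S\subset S'$ in the interior of the corridor, such that both steps lie in the interior of $S$, and $S$ lies in the interior of $S'$. Let $f$ be a source of polynomially bounded norm, concentrated in $S'$ and in the momenta $|p_z-1|\le2\epsilon$, $|p_s|\le3\sqrt\epsilon$. Then $u=Gf$ stays near the corridor:
\begin{equation}
u\equiv\zeta(s)X'(\bp)\,u .
\label{eq:conf}
\end{equation}
Here $\zeta$ equals one near the corridor and is supported in a slightly wider interval that meets no other strip. The cutoff $X'$ has width $O(\sqrt\epsilon)$, equals one near $\bv/\ell$ and near the momenta of $f$, and is otherwise arbitrary.

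To prove Eq.~(\ref{eq:conf}), consider the support of $[P,\zeta X']$. Where $\nabla X'\ne0$, the on-shell rays are not trapped and their momenta differ from those of $f$. Where $\zeta'\neq0$, the rays enter $\Omega$ within about one period. In that time $s$ changes by $O(\sqrt\epsilon)$, so for small $\epsilon$ they cannot reach $S'$. Hence $[P,\zeta X']u\equiv0$ by (ii), and Eq.~(\ref{eq:conf}) follows from (i).

Equation~(\ref{eq:conf}) shows that different corridors do not mix in Eq.~(\ref{eq:JJ}). It also shows that only the term $1/2$ of the projector $(1-\mathcal R)/2$ contributes. The factors $\tilde\chi$ can be dropped, because $\chi(1-\tilde\chi)$ is off shell and $\mathcal J_1$, $\mathcal J_2$ have disjoint supports. Inside the corridor $\Gamma=0$, and we expand in the modes $e^{i\lambda_nz}$, with
\begin{equation}
\lambda_n=\frac{2\pi}{\ell}(n+w\alpha)>0,\qquad \kappa_n=\sqrt{k^2-\lambda_n^2}.
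\end{equation}
A mode is open if $\kappa_n>0$, and evanescent if $\kappa_n$ is positive imaginary. With $\chi_n=\chi(\lambda_n/k)$,
\begin{equation}
T\simeq\frac12\sum_{\rm corridors}\sum_{n,n'}\chi_n^2\chi_{n'}^2\,
\mathrm{tr}\big(\mathcal J_2G_{nn'}\mathcal J_1G_{nn'}^\dagger\big),
\label{eq:modes}
\end{equation}
where the first sum is on the torus and tr is the trace in the variable $s$.

We shall also need the sign of the total current $I(s)=\mathrm{Im}\int u^*\partial_su\,dz$. Away from the source $I'(s)=-k^2\int\Gamma|u|^2dz\le0$. Outside the support of $\zeta$ the current is negligible by Eq.~(\ref{eq:conf}). Therefore, up to negligible terms,
\begin{equation}
I\le0\ \text{ to the left of the source},\qquad I\ge0\ \text{ to its right}.
\label{eq:sign}
\end{equation}

Fix $0<\eta<(1-4\mu)/5$. We call $n$ a \emph{threshold mode} if
\begin{equation}
\Big|\frac{k\ell}{2\pi}-w\alpha-n\Big|\le k^{-\eta},
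\label{eq:thr}
\end{equation}
and an \emph{ordinary mode} otherwise. For large $k$ a corridor has at most one threshold mode, and the values of $\kappa_n^2$ near zero are spaced by about $4\pi k/\ell$. We can therefore choose $\sigma$ of order $k^{(1-\eta)/2}$ such that $|\kappa_n|\ge8\sigma$ for every ordinary mode, and $|\kappa_n|\le\sigma/2$ for the threshold mode if there is one.

The central point is that the contacts do not reflect an ordinary mode, however slowly it crosses the corridor. The reason is that they cannot carry a wave across the zone $\sigma\le|kp_s|\le4\sigma$, in which no mode propagates. Cutoffs on such intermediate momentum scales are familiar from the theory of damped waves \cite{AL}. Let $Z(\bp)$ be a smooth cutoff supported in this zone and in $p_z>0$. On its range $|P_0|\ge\delta=\sigma^2/2k^2$. For $v=Zu$ we thus have $\delta\|v\|\le\|Pv\|+\|\Gamma v\|$, and Eq.~(\ref{eq:diss}) gives
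\begin{equation}
\|v\|\le\Big(\frac2\delta+\frac{\|\Gamma\|}{\delta^2}\Big)\|Pv\|\lesssim k^{1+\mu+2\eta}\|Pv\| .
\end{equation}
The Fourier coefficients of $b$ decay faster than any power. Hence $\|[\Gamma,Z]\|\lesssim k^{\mu-1}/\sigma$, and $[\Gamma,Z]\equiv[\Gamma,Z]Z'$ for a slightly larger cutoff $Z'$. If the source has negligible weight in the zone, it follows that
\begin{equation}
\|Zu\|\lesssim k^{-(1-4\mu-5\eta)/2}\,\|Z'u\|+k^{-N}.
\end{equation}
The exponent is negative. Iterating with nested cutoffs, and using (i) at the last step, we find that $u$ has negligible weight in $2\sigma\le|kp_s|\le3\sigma$.

Now let the source be a smooth bump in $S'$ times $e^{i\kappa_ns+i\lambda_nz}$, where $n$ is an open ordinary mode with $|\lambda_n/k-1|\le2\epsilon$. Let $\Pi$ project on $kp_s>5\sigma/2$. Since $u$ has negligible weight near the edge of this projector, $[P,\Pi]u\equiv0$, and so $\Pi u\equiv G\Pi f\equiv u$.

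In the part of the corridor to the left of the source, each component of $u$ solves $u_{n'}''+\kappa_{n'}^2u_{n'}=0$. After multiplication by a smooth bump it contains only wave numbers near $\pm\kappa_{n'}$. The relation $u\equiv\Pi u$ therefore excludes all left-moving waves and the threshold mode. Ordinary evanescent modes are exponentially small in the interior of this part. Only right-moving waves remain. Each carries a positive current, so by Eq.~(\ref{eq:sign}) their amplitudes are negligible. Thus a right-moving source produces no wave on its left. Likewise a left-moving source produces none on its right.

Let $f$ be any source in an ordinary mode $n$ of the same range, supported in $S$. The free outgoing solution is $G_n^0f$, with
\begin{equation}
G_n^0(s,s')=\frac{ik^2}{2\kappa_n}e^{i\kappa_n|s-s'|}.
\end{equation}
If $\omega(s)$ equals one near $S$ and is supported in $S'$, then $Gf=\omega G_n^0f-G[P_0,\omega]G_n^0f$ exactly. For an evanescent mode the last term is exponentially small. For an open mode, $[P_0,\omega]G_n^0f$ is a right-moving source to the right of $S$ plus a left-moving source to the left of $S$. Neither produces a wave in $S$. Consequently
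\begin{equation}
G_{n'n}\equiv G_{nn'}\equiv\delta_{nn'}G_n^0\qquad\text{on }S\times S,
\label{eq:free}
\end{equation}
for all $n'$. The statement for $G_{nn'}$ follows from that for $G_{n'n}$ by reciprocity, $G_\alpha(\br,\br')=G_{-\alpha}(\br',\br)$, which reverses $\bv$ and leaves the $\kappa_n$ unchanged.

For an open mode, Eq.~(\ref{eq:free}) makes $G_{nn}$ a product of two plane waves between the steps, and each current operator has the expectation value $2\kappa_n/k^2$ in such a wave. The trace in Eq.~(\ref{eq:modes}) is then
\begin{equation}
\Big(\frac{k^2}{2\kappa_n}\Big)^2\Big(\frac{2\kappa_n}{k^2}\Big)^2=1 .
\end{equation}
Ordinary evanescent modes and all terms with $n\ne n'$ are negligible.

A threshold mode may be reflected, but it contributes at most one unit. Choose $s_0$ inside $S$, and let $\psi_\pm$ solve $\psi''+\kappa_n^2\psi=0$ with $\psi_\pm(s_0)=k/\sqrt2$ and $\psi_\pm'(s_0)=\pm ik/\sqrt2$. Since the Wronskian is constant, both current operators have the matrix $\Sigma=\mathrm{diag}(1,-1)$ in this basis. On $S\times S$ we have exactly
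\begin{equation}
G_{nn}(s,s')=\sum_{i,j=\pm}M^{\gtrless}_{ij}\,\psi_i(s)\psi_j^*(s')\quad(s\gtrless s'),\qquad M^>-M^<=i\Sigma ,
\end{equation}
where the second relation is the jump condition at $s=s'$. The entries of $M^\gtrless$ are polynomially bounded by (i) and elliptic regularity.

Take as a source a combination of $\delta(s-s_0)$ and $\delta'(s-s_0)$ in this mode. The resulting wave has amplitudes $M^>\mathbf x$ on the right and $M^<\mathbf x$ on the left, where $\mathbf x$ can be any two-component vector. The off-shell part of the source produces a negligible wave away from $s_0$, so Eqs.~(\ref{eq:conf}) and (\ref{eq:sign}) apply there. By Eqs.~(\ref{eq:conf}) and (\ref{eq:free}) the wave contains no other mode. The rows of the two matrices therefore obey $|M^>_-\mathbf x|\le|M^>_+\mathbf x|$ and $|M^<_+\mathbf x|\le|M^<_-\mathbf x|$, up to negligible multiples of $|\mathbf x|$.

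It follows that $M^>_-\equiv\rho M^>_+$ and $M^<_+\equiv\rho'M^<_-$ for some $|\rho|,|\rho'|\le1$. The jump condition now gives $(1-\rho\rho')M^>_+\equiv i(1,\rho')$, so that $|1-\rho\rho'|^{-1}$ is polynomially bounded. The contribution of the threshold mode takes the Fabry-P\'erot form
\begin{equation}
\mathrm{tr}\big(\Sigma M^>\Sigma M^{>\dagger}\big)\equiv\frac{(1-|\rho|^2)(1-|\rho'|^2)}{|1-\rho\rho'|^2},
\end{equation}
which lies between 0 and 1.

It remains to count the open modes. Since $\chi$ is smooth and equals one near the threshold, the Euler-Maclaurin formula gives
\begin{equation}
\sum_{\lambda_n\le k}\chi_n^4\simeq\Big\lfloor\frac{k\ell}{2\pi}-w\alpha\Big\rfloor+w\alpha .
\end{equation}
The terms $w\alpha$ cancel between $\bv$ and $-\bv$, and the factor $1/2$ in Eq.~(\ref{eq:modes}) cancels against the two copies of each corridor. We have thus shown that there is a flux-independent function $T_0(k)$ such that
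\begin{equation}
T(k,\phi)=T_0(k)+\sum_\gamma\Big\lfloor\frac{k\ell_\gamma}{2\pi}-w_\gamma\frac{\phi}{\phi_0}\Big\rfloor+R,
\qquad |R|\le N_{\rm th}+O(k^{-N}),
\label{eq:main}
\end{equation}
for every $N$ and uniformly in $\phi$. The sum runs over the corridors $\gamma$ of the cavity, and $N_{\rm th}$ is the number of them that have a threshold mode in the sense of Eq.~(\ref{eq:thr}).

The number $N_{\rm th}$ vanishes except on a fraction $O(k^{-\eta})$ of the $(k,\phi)$ plane. The AB oscillation of a single sample is therefore a sum of square waves with steps of $2e^2/h$, although $T_0$ need not be an integer and the cavity has no constriction. The shapes of the contacts enter only by deciding which corridors exist. As a check, let the contacts be rings that cover the two ends of the cylinder. Only $(w,m)=(\pm1,0)$ remain, and Eq.~(\ref{eq:main}) reproduces the flux dependence of the channel number of a cylindrical wire \cite{Bogachek}.

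We can now evaluate the correlation function. Let $\delta g$ be the deviation of $g$ from its flux average, and define
\begin{equation}
C(\Delta\phi)=\lim_{K\to\infty}\frac1K\int_K^{2K}dk\int_0^{\phi_0}\frac{d\phi}{\phi_0}\,
\delta g(k,\phi)\,\delta g(k,\phi+\Delta\phi).
\end{equation}
The remainder $R$ does not contribute, because it is bounded everywhere and negligible outside a fraction $O(k^{-\eta})$ of the integration region. For coprime $w\ge1$ and $m\ge0$, let $\nu_{wm}$ be the number of corridors of the cavity with winding number $+w$ and length $\ell_{wm}=(w^2L^2+4m^2H^2)^{1/2}$. The Fourier series of the flux-dependent part of Eq.~(\ref{eq:main}) is $\sum_{n\ge1}T_n\cos(2\pi n\phi/\phi_0)$, where $n$ now labels the harmonics and
\begin{equation}
T_n(k)=\frac{2}{\pi n}\sum_{w|n}\sum_m w\,\nu_{wm}\sin\frac{nk\ell_{wm}}{w}.
\end{equation}
For fixed $n$ the frequencies $n\ell_{wm}/w$ are all different, since they determine $m/w$. Cross terms therefore vanish in the average of $T_n^2$ over $k$. The bound $T_n=O(1/n)$ allows this average to be taken term by term, and we obtain
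\begin{align}
C(\Delta\phi)&=\Big(\frac{e^2}{\pi\hbar}\Big)^2\sum_{n=1}^\infty\frac1{\pi^2n^2}
\Big(\sum_{w|n}w^2\sum_m\nu_{wm}^2\Big)\cos\Big(2\pi n\frac{\Delta\phi}{\phi_0}\Big)\nonumber\\
&=\Big(\frac{e^2}{\pi\hbar}\Big)^2\sum_{w,m}\nu_{wm}^2\,B\Big(w\frac{\Delta\phi}{\phi_0}\Big).
\label{eq:C}
\end{align}
Here $B(x)=\{x\}^2-\{x\}+\frac16$, and $\{x\}$ is the fractional part. The last sum is finite and contains no adjustable parameter. The variance is $C(0)=(e^2/\pi\hbar)^2\sum\nu_{wm}^2/6$. A corridor of winding number $w$ produces cusps at all multiples of $\Delta\phi=\phi_0/w$.

As an example, let the contacts be half disks of radius $a<\min(L,H)/2$, centered on opposite walls at $(0,0)$ and $(x_0,H)$. We take $x_0/L$ irrational; the geometry is then generic for all but countably many $a$. In units of the transverse period $2LH/\ell_{wm}$, each contact casts a shadow of width $r=a\ell_{wm}/LH$. The centers of the two shadows are separated by $\xi=\{w/2-mx_0/L\}$. The gaps between them have widths $\xi-r$ and $1-\xi-r$. For $m\ge1$, $\nu_{wm}$ is the number of these widths that are positive, and $\nu_{10}=1$.

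Now let $a\to0$, after the limit $k\to\infty$. Write $(wL,2mH)=(LH/a)\,r(\cos\vartheta,\sin\vartheta)$. By Weyl's equidistribution theorem and M\"obius inversion over common divisors, the coprime pairs have the density $(3LH/\pi^2a^2)\,r\,dr\,d\vartheta$, and $\xi$ is uniform and independent of $r$ and $\vartheta$. The mean $\overline{\nu^2}$ over $\xi$ is $4-6r$ for $r<1/2$, and $2-2r$ for $1/2<r<1$. At fixed $\tilde\phi=H\Delta\phi/a\phi_0$, Eq.~(\ref{eq:C}) becomes
\begin{equation}
C(\Delta\phi)=\Big(\frac{e^2}{\pi\hbar}\Big)^2\frac{3LH}{\pi^2a^2}
\left[\int_0^1dr\,r\,\overline{\nu^2}\int_0^{\pi/2}d\vartheta\,B(\tilde\phi\,r\cos\vartheta)+o(1)\right].
\end{equation}
The integrals of $r\overline{\nu^2}$, $r^2\overline{\nu^2}$ and $r^3\overline{\nu^2}$ are $5/12$, $3/16$ and $17/160$. To leading order in $a$ we therefore find
\begin{equation}
C(0)=\Big(\frac{e^2}{\pi\hbar}\Big)^2\frac{5}{48\pi}\frac{LH}{a^2},\qquad
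\frac{C(\Delta\phi)}{C(0)}=1-\frac{27}{5\pi}|\tilde\phi|+\frac{153}{200}\tilde\phi^2\quad(|\tilde\phi|\le1).
\end{equation}
The variance is proportional to the ratio of the cavity area to the contact area. The line shape is the same for every aspect ratio and every irrational offset.

Let us compare these results with the earlier theory. Equation~(\ref{eq:C}) confirms the qualitative conclusion of Ref.~\cite{Kawabata} that regular motion gives algebraically decaying harmonics, but it changes the exponent. A ray that crosses a corridor at a small angle $\vartheta$ dwells for a time proportional to $1/\vartheta$, and such rays have the weight $\vartheta\,d\vartheta$. Hence $\beta=3$, for which the estimate $n^{-2\beta-1}$ of Ref.~\cite{Kawabata} gives $n^{-7}$. The exact harmonics are $n^{-2}$ times a periodic function of $n$, which is nonzero whenever a corridor with $w\ne0$ exists. This exponent is fixed by the steps at the mode thresholds. The Gaussian law also fails here, because the winding number in a corridor grows linearly with time. Accordingly $C(\Delta\phi)$ falls linearly near $\Delta\phi=0$, whereas the formulas for chaotic cavities \cite{Kawabata,RMT,BR} fall quadratically.

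Our derivation is restricted to the flat cylinder with reflectionless contacts, and it adds nothing to the theory of the chaotic case. It does not cover hard-wall leads such as those of Refs.~\cite{Wirtz,PJ,Ree}, whose corners can reflect slow modes. We expect the same counting of modes to hold for the resonant tori of a circular annulus with smooth contacts, but we have not proved this.

To summarize, we have obtained the AB oscillation of a regular cavity to all orders in the Fermi wavelength, away from narrow threshold windows. The oscillation is carried by the families of periodic orbits that join the two contacts, and each open mode of such a family contributes one conductance quantum. The correlation function is a finite sum over these families, so its cusps give a direct way to read off their winding numbers.

\end{document}
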